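\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\W}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\sI}{\mathscr I}
\newcommand{\sP}{\mathscr P}
\newcommand{\R}{\mathscr R}
\newcommand{\A}{\mathbb A}
\newcommand{\one}{\mathbf 1}
\newcommand{\Perf}{\mathfrak{Perf}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator*{\colim}{colim}
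\DeclareMathOperator*{\holim}{holim}

\begin{document}

\title[Derived and singular categories of closed substacks]
{On restricting equivalences to derived and singular categories of closed substacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\X_0\subset\X$ and $\Y_0\subset\Y$ be arbitrary closed substacks of
quasi-projective Deligne-Mumford stacks, possibly singular. We prove that a
Fourier-Mukai equivalence between $\X$ and $\Y$ restricts to an equivalence
$D^b(\X_0)\simeq D^b(\Y_0)$ if and only if it matches the summands of direct
images from $\X_0$ with those from $\Y_0$. The singular derived categories
are then equivalent as well. The original equivalence is needed only for
complexes supported on $\X_0$ and $\Y_0$ or, to compare the split completed
singular categories, only for complexes supported on the singular loci. For
reduced fibers of flat morphisms, every Fourier-Mukai equivalence between the
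categories of complexes supported on the fibers satisfies the condition.
\end{abstract}
\maketitle

\section{Introduction}

A function on a smooth variety defines a Landau-Ginzburg model. Orlov
\cite{O1} proposed to describe the B-branes of the model by the singular
derived categories $D_{sg}(X_0)=D^b(X_0)/\Perf(X_0)$ of the fibers $X_0$.
Different geometric phases of one model, such as an orbifold and its crepant
resolution, are expected to have the same branes. One is thus led to ask when
a derived equivalence of two spaces passes to their subspaces.

Baranovsky and Pecharich \cite[Theorem 1.1]{BP} gave a sufficient condition.
They take smooth stacks $\X$, $\Y$ with flat morphisms to $\A^1$, and an
equivalence $D^b(\X)\simeq D^b(\Y)$ whose kernel is the direct image of a
complex on $\X\times_{\A^1}\Y$ with support proper over both factors. They
prove that the restriction of this complex to the zero fibers induces
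equivalences $D^b(\X_0)\simeq D^b(\Y_0)$ and
$D_{sg}(\X_0)\simeq D_{sg}(\Y_0)$. Here we give a condition which is both
necessary and sufficient, and which applies to all closed substacks.

\bigskip
\noindent
\textit{Convention}. The ground field $k$ has characteristic zero. As in
\cite{BP}, a \textit{stack} is a locally closed substack of a smooth proper
Deligne-Mumford stack with projective coarse moduli space. It may be singular
or non-reduced. Such a stack has a quasi-projective coarse space and the
resolution property \cite{Kr}. We write $D(\X)$ for the unbounded
quasi-coherent derived category, and $D^-(\X)$, $D^b(\X)$ for the bounded
above and the bounded complexes with \textit{coherent} cohomology. For a
closed subset $S\subset\X$, a subscript $S$ indicates complexes which are
acyclic outside $S$, and for a closed substack $\X_0$ we abbreviate
$D_{S\cap\X_0}(\X_0)$ to $D_S(\X_0)$. Functors are derived, $\cH^n$ is a
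cohomology sheaf and $H^n$ is hypercohomology.

A \textit{Fourier-Mukai equivalence} $D^b_S(\X)\to D^b_T(\Y)$ is an
equivalence of the form
$\Phi_\F=\pi_{\Y*}(\F\otimes\pi_\X^*(\cdot))$ with
$\F\in D_{S\times T}(\X\times\Y)$. The condition on the support of $\F$ is
only a normalization, since any kernel may be replaced by its local
cohomology along $S\times T$. If $j:\X_0\to\X$ is a closed substack, we say
that an object of $D^b_S(\X)$ \textit{comes from} $\X_0$ if it is a direct
summand of $j_*E$ for some $E\in D^b_S(\X_0)$.

\bigskip
\noindent
Section 2 is devoted to the following theorem.

\begin{theorem}\label{main}
Let $\X$, $\Y$ be stacks, $j:\X_0\to\X$ and $i:\Y_0\to\Y$ closed substacks,
and $S\subset\X$, $T\subset\Y$ closed subsets. For a Fourier-Mukai
equivalence $\Phi=\Phi_\F:D^b_S(\X)\to D^b_T(\Y)$ the following conditions
are equivalent:
\begin{enumerate}
\item an object $E$ comes from $\X_0$ if and only if $\Phi(E)$ comes from
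$\Y_0$;
\item $\F\otimes\cO_{\X_0\times\Y}\simeq\F\otimes\cO_{\X\times\Y_0}$ in
$D(\X\times\Y)$;
\item there is an equivalence $\Phi_0:D^b_S(\X_0)\to D^b_T(\Y_0)$ with
$i_*\Phi_0\simeq\Phi j_*$.
\end{enumerate}
If they hold, there is a complex $\F_0$ on $\X_0\times\Y_0$, unique up to
isomorphism, with $(1\times i)_*\F_0\simeq(j\times1)^*\F$, and one can take
$\Phi_0=\Phi_{\F_0}$. Moreover:
\begin{itemize}
\item[(a)] if $S\supset\X_0$ and $T\supset\Y_0$, then $\Phi_{\F_0}$ is an
equivalence $D^b(\X_0)\simeq D^b(\Y_0)$ and induces an equivalence
$D_{sg}(\X_0)\simeq D_{sg}(\Y_0)$;
\item[(b)] if $S$ and $T$ contain the singular loci of $\X_0$ and $\Y_0$,
then $\Phi_{\F_0}$ induces an equivalence of the split completions of
$D_{sg}(\X_0)$ and $D_{sg}(\Y_0)$.
\end{itemize}
\end{theorem}

The theorem of \cite{BP} is a special case with $S=\X$ and $T=\Y$, see
Section 2.3. In comparison with it, the ambient stacks need not be smooth,
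the substacks need not be fibers or even local complete intersections, and
the equivalence need not be global. The kernel on the fiber product is
replaced by (1), which involves only isomorphism classes of objects.

In Section 3 we show that for a large class of substacks nothing has to be
checked. Let $I$ be the ideal of $\X_0$. We say that $\X_0$ has
\textit{trivial normal cone} if all $I^n/I^{n+1}$ are free
$\cO_{\X_0}$-modules. This holds for a closed fiber of a flat morphism to any
scheme of finite type, and for a regular embedding with trivial normal
bundle.

\begin{theorem}\label{reduced}
Let $\X_0\subset\X$ and $\Y_0\subset\Y$ be reduced closed substacks with
trivial normal cones. Then every Fourier-Mukai equivalence
$D^b_{\X_0}(\X)\to D^b_{\Y_0}(\Y)$ satisfies the conditions of Theorem
\ref{main}. If $D^b_{\X_0}(\X)$ and $D^b_{\Y_0}(\Y)$ are merely equivalent as
$k$-linear triangulated categories, one still has
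$$
D^b(\X_0)\simeq D^b(\Y_0),\qquad D_{sg}(\X_0)\simeq D_{sg}(\Y_0).
$$
\end{theorem}

So for reduced fibers of two functions, the equivalences obtained in
\cite{BP} exist without a given kernel and without any relation between the
functions. Examples in Section 3.2 show that both hypotheses of Theorem
\ref{reduced} are needed, and that in general (1) cannot be replaced by a
condition on supports.

The earlier results closest to \cite{BP} keep a common base and a kernel on
the fiber product. This is so for Kuznetsov's base change theorem \cite{Ku},
for Hirano's extension to gauged Landau-Ginzburg models \cite{Hi}, and for
the recent theorems on singular proper flat families in \cite{GLMP,GL}.
Condition (2) occurs in the work of Toda \cite{To}. He proves it for complete
intersections of pluricanonical divisors on smooth projective varieties, and
deduces (3) when the restricted kernels of $\Phi$ and $\Phi^{-1}$ are shifts
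of sheaves. Lieblich and Olsson \cite{LO} descend kernels to a fiber product
using the vanishing of negative Ext groups, and our proof of
$(2)\Rightarrow(3)$ rests on the same principle. Kernels for categories with
supports were studied by Canonaco and Stellari \cite{CS}, and part (b) uses
Orlov's description of the split completion \cite{O2}.

The main new point is $(1)\Rightarrow(2)$. Condition (1) compares the two
sides of (2) only on one object at a time, with no functoriality, and only up
to extra direct summands. We apply it both to $\Phi$ and to the transposed
functor, and show that an extra summand would contradict the descending chain
condition in a local cohomology module.

\section{Proof}

Let $I$, $J$ be the ideals of $\X_0$, $\Y_0$. By Lemma \ref{kernel} below,
$\Phi$ is an equivalence $D_S(\X)\to D_T(\Y)$. Denote by $\one$, $\R$, $\R'$
and $\sI$ the kernels of the endofunctors
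$$
\mathrm{Id},\qquad i_*i^*,\qquad \Phi j_*j^*\Phi^{-1},\qquad
\Phi(I\otimes\Phi^{-1}(\cdot))
$$
of $D_T(\Y)$. They form a commutative diagram on $\Y\times\Y$ whose row is an
exact triangle:
\begin{equation}\label{diagram}
\xymatrix{
\sI\ar[r]\ar[dr]_\theta&\one\ar[r]\ar[d]^u&\R'\\
&\R}
\end{equation}
Composing with $\Phi$, we see that (2) is equivalent to $\R\simeq\R'$. Most
of the work goes into proving that (1) implies $\theta=0$.

\subsection{Generalities on supports and kernels}

We use three groups of standard facts. The letters $A$ and $B$ always denote
vector bundles.

\medskip
\noindent
(A) Our stacks are perfect \cite[Corollary 3.22]{BFN} and have finite
cohomological dimension. Thus $D(\X)$ is compactly generated, its compact
objects are the perfect complexes, and base change and the projection formula
hold. The assignment $\F\mapsto\Phi_\F$ identifies $D(\X\times\Y)$ with the
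$\infty$-category of $k$-linear colimit preserving functors $D(\X)\to D(\Y)$
\cite[Theorem 1.2]{BFN}. Colimits of complexes are homotopy colimits.

\medskip
\noindent
(B) An object $E\in D(\X)$ is represented by a complex of quasi-coherent
sheaves \cite[Theorem 1.2]{HNR}. Covering its cocycles by vector bundles, we
see that $\cH^n(E)$ is the sum of the images of morphisms $B^\vee[-n]\to E$.
Hence $\cH^n$ kills a complex, or a morphism, if all the functors
$H^n(\cdot\otimes B)$ do. Likewise, $\cH^n$ kills a kernel on $\X\times\Y$,
or a morphism of kernels, if it kills its values on all vector bundles on
$\X$. To see this, restrict to $\X\times V$ with $V$ an affine chart of $\Y$,
where the bundles pulled back from $\X$ suffice to cover any sheaf. In
particular the bundles $B\boxtimes A$ generate $D(\X\times\Y)$.

\medskip
\noindent
(C) A closed subset $S\subset\X$ is the zero set of sections $s_1,\dots,s_r$
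of a line bundle $L$ pulled back from the coarse space. Let $K^S_m$ be the
Koszul complex of $s_1^m,\dots,s_r^m$, in degrees $[-r,0]$, and put
$K^S=K^S_1$. Each $K^S_m$ is an iterated extension of twists of $K^S$. The
right adjoint to the inclusion of $D_S(\X)$ is
$$
\Gamma_SE=\colim_m\ (K^S_m)^\vee\otimes E .
$$
For a coherent sheaf $E$ the negative cohomology sheaves of the tower
$\{K^S_m\otimes E\}$ are pro-zero \cite[Expos\'e II]{SGA}. Since the amplitude
is bounded,
\begin{equation}\label{pro}
\{K^S_m\otimes E\}\to\{\cH^0(K^S_m\otimes E)\}
\quad\text{is an isomorphism of pro-objects.}
\end{equation}
A morphism from a perfect complex $C$ to an object of $D_S(\X)$ is killed by
a power of each $s_a$. Treating the sections one at a time, we see that it
factors through $K^S_m\otimes C$ for large $m$.

It follows that $D_S(\X)$ is compactly generated with compact objects
$\Perf_S(\X)$, and that $D_{S\times T}(\X\times\Y)$ is the category of
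$k$-linear colimit preserving functors $D_S(\X)\to D_T(\Y)$. In particular
$\one=\Delta_*\Gamma_T\cO_\Y$ and $\R=\Delta_*\Gamma_T\cO_{\Y_0}$.

\begin{lemma}\label{kernel}
Let $\F\in D_{S\times T}(\X\times\Y)$. Then $\Phi=\Phi_\F$ restricts to an
equivalence $D^b_S(\X)\to D^b_T(\Y)$ if and only if it is an equivalence
$D_S(\X)\to D_T(\Y)$. In this case it identifies $\Perf_S(\X)$ with
$\Perf_T(\Y)$, and the following hold.
\begin{itemize}
\item[(i)] The transposed functor $\Phi^t:D_T(\Y)\to D_S(\X)$, with the same
kernel, is an equivalence, and $\Phi^t(\Phi(C)^\vee)\simeq C^\vee$ naturally
in $C\in\Perf_S(\X)$.
\item[(ii)] For $C\in\Perf_S(\X)$ the complex $\F\otimes\pi_\X^*C$ lies in
$D^b(\X\times\Y)$, and its support is proper over $\X$ and over $\Y$.
\item[(iii)] There is an integer $N$ such that $\Phi$ maps
$D^-_S(\X)\cap D^{\le0}$ into $D^-_T(\Y)\cap D^{\le N}$.
\end{itemize}
\end{lemma}

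\begin{proof}
An object $E\in D^b_S(\X)$ is perfect if and only if for each
$E'\in D^b_S(\X)$ one has $\Hom(E,E'[n])=0$ for $n\gg0$. Indeed, for
skyscraper sheaves $E'$ this says that the derived fibers of $E$ at closed
points are bounded. So an equivalence of the bounded categories identifies
the compact objects, and then $\Phi$ is an equivalence of the unbounded
categories. From now on assume the latter. Then $\Phi$ and $\Phi^{-1}$
preserve compact objects.

(i) Transposition reverses the composition of kernels and fixes the identity
kernel, so $\Phi^t$ is an equivalence. The second claim follows from
$$
\Hom(C^\vee,\Phi^tE)=H^0(\F\otimes(C\boxtimes E))=\Hom(\Phi(C)^\vee,E).
$$

(ii) Put $\sP=\F\otimes\pi_\X^*C$. The functor $\Phi_\sP$ takes $\Perf(\X)$
to $\Perf(\Y)$. Let $e:\X\to\W$ be an embedding in a smooth proper stack as
in the Convention. The perfect complex $\Delta_*\cO_\W$ lies in the thick
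subcategory generated by the bundles $B\boxtimes B'$. Composing with
$\Phi_\sP e^*$, whose kernel is $(e\times1)_*\sP$, we find that this kernel
lies in the thick subcategory generated by the $B\boxtimes\Phi_\sP(e^*B')$.
So it is perfect. Its derived fibers over $\W\setminus\X$ vanish by base
change, hence its support is a closed subset of $\W\times\Y$ contained in
$\X\times\Y$. Thus $\sP$ is bounded and coherent, with support proper over
$\Y$. By the same argument for $\Phi^t$, the complex
$\sP'=\F\otimes\pi_\Y^*K^T$ is bounded and coherent with support proper over
$\X$. It remains to note that
$$
\Supp\sP=\Supp(\sP\otimes\pi_\Y^*K^T)=\Supp(\sP'\otimes\pi_\X^*C)
\subset\Supp\sP'.
$$

(iii) By (ii) there is an $N$ with $\Phi(K^S\otimes B)\in D^{\le N}$ for all
$B$. Then also $\Phi(K^S_m\otimes B)\in D^{\le N}$. By (B) and (C), an object
$E\in D^-_S(\X)\cap D^{\le0}$ receives a morphism from some $K^S_m\otimes B$
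with cone in $D^{\le-1}$. Iterating, we write $E=\colim C_n$, where $C_0=0$
and the cone of $C_n\to C_{n+1}$ has the form $K^S_m\otimes B[n]$. Applying
$\Phi$ gives (iii).

Finally, let $E$ be a coherent sheaf supported on $S$, and let $N'$ be the
above constant for $\Phi^{-1}$. Then
$$
H^n(\Phi(E)\otimes A^\vee)
=\colim_m\Hom(\Phi^{-1}(K^T_m\otimes A),E[n])=0\qquad(n<-N').
$$
So $\Phi(E)$ is bounded by (B). Therefore $\Phi$, and by symmetry
$\Phi^{-1}$, preserves the bounded coherent categories.
\end{proof}

For $\G\in D_{T\times T}(\Y\times\Y)$ put
$\G_{(m)}=\G\otimes\pi_1^*K^T_m$. We call $\G$ \textit{connective} if
$\G_{(1)}\in D^{\le0}$.

\begin{lemma}\label{maps}
If $\G$ is connective, then $\Hom(\G,\R[n])=0$ for $n<0$, and
$$
\Hom(\G,\R)=\varprojlim_m\Hom\big(\cH^0(\G_{(m)}),\cH^0(\R_{(m)})\big).
$$
\end{lemma}

\begin{proof}
Let $T_m\subset\Y$ be the closed substack with structure sheaf
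$\cH^0(K^T_m)$. The diagonal is finite, so
$\cH^0(\R_{(m)})=\Delta_*\cO_{\Y_0\cap T_m}$. From
$\G=\colim\G\otimes\pi_1^*(K^T_m)^\vee$ and \eqref{pro} we get
$$
\RHom(\G,\R)=\holim_m\RHom(\G,\Delta_*(K^T_m\otimes\cO_{\Y_0}))
=\holim_m\RHom(\G,\Delta_*\cO_{\Y_0\cap T_m}).
$$
A sheaf $E$ on $T_1$ is a direct summand of $K^T\otimes E$, so
$\G\otimes\pi_1^*E\in D^{\le0}$. By d\'evissage this holds for every coherent
sheaf $E$ supported on $T$. Hence the pullback of $\G$ to $T_m\times\Y$ lies
in $D^{\le0}$, and its zeroth cohomology sheaf is $\cH^0(\G_{(m)})$. Now
$\Delta_*\cO_{\Y_0\cap T_m}$ is a sheaf on $T_m\times\Y$. By adjunction, the
$m$-th term of the last limit has no negative cohomology, and its $H^0$ is
the $m$-th group in the statement.
\end{proof}

The kernel $\R$ of the monad $i_*i^*$ is an associative algebra, with unit
$u$, in the monoidal $\infty$-category $D_{T\times T}(\Y\times\Y)$. Write
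$\star$ for the composition of kernels and $\R^n$ for the $n$-fold
composition of $\R$.

\begin{lemma}\label{algebra}
Composition with $u^n:\one\to\R^n$ gives an injection
$\Hom(\R^n,\R)\to\Hom(\one,\R)$. Every associative algebra whose underlying
kernel is isomorphic to $\R$ is isomorphic to $\R$ as an algebra.
\end{lemma}

\begin{proof}
The kernel $\R^n=\Delta_*\Gamma_T(\cO_{\Y_0}^{\otimes n})$ is connective, and
$u^n$ induces surjections $\cH^0(\one_{(m)})\to\cH^0(\R^n_{(m)})$. So the
first claim follows from Lemma \ref{maps}. That lemma also shows that the
mapping spaces from $\R^n$ to $\R$ are discrete for all $n\ge0$. The
endomorphism operad of $\R$ is therefore an operad in sets, and algebra
structures on $\R$ and their isomorphisms may be computed in the homotopy
category.

Let $(\mu,u)$ be the standard structure and $(\mu',u')$ another one. By the
first claim, any endomorphism $\phi$ of $\R$ equals both
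$\mu(\phi u\star1)$ and $\mu(1\star\phi u)$. Left and right multiplications
commute, so $\Hom(\R,\R)$ is a commutative ring. The endomorphisms
$\phi=\mu(u'\star1)$ and $\psi=\mu'(u\star1)$ satisfy $\phi u=u'$ and
$\psi u'=u$. Hence $\psi\phi=1$, and $\phi$ is invertible. Transporting the
second structure along $\phi$, we may assume $u'=u$. Then
$\mu u^2=u=\mu'u^2$, so $\mu=\mu'$.
\end{proof}

A morphism in $D_S(\X)$ is a \textit{phantom} if it induces zero on
$\Hom(C,\cdot)$ for all $C\in\Perf_S(\X)$. By (B) and (C), phantoms induce
zero on cohomology sheaves. Call a morphism $E\to\widehat E$ a \textit{hull}
if $\widehat E$ receives no nonzero phantoms, and the map
$\Hom(C,E)\to\Hom(C,\widehat E)$ is, naturally in $C\in\Perf_S(\X)$, the
embedding of a vector space in its double dual. Equivalences preserve hulls.
The construction below is the double Brown-Comenetz dual, cf. \cite{CSt}.

\begin{lemma}\label{hull}
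Every $E\in D_S(\X)$ has a hull, and every morphism from $E$ to a hull of
another object extends to $\widehat E$. If $G$ and $G'$ are coherent sheaves
on $\X$, then
$$
\Hom(\Gamma_SG[1],\Gamma_SG')=0,\qquad
\Hom(\Gamma_SG[1],\widehat{\Gamma_SG'})=0 .
$$
\end{lemma}

\begin{proof}
By Brown representability there is $E^*\in D_S(\X)$ with
$\Hom(\cdot,E^*)=\Hom_k(H^0(\cdot\otimes E),k)$. Since $E$ is a filtered
colimit of objects of $\Perf_S(\X)$, phantoms induce zero on
$H^0(\cdot\otimes E)$. So $E^*$ receives no nonzero phantoms, and the
canonical morphism $E\to E^{**}$ is a hull. For any hull, the morphism from
the fiber of $E\to\widehat E$ to $E$ is a phantom. This gives the extension
property.

By \eqref{pro}, the complex
$\RHom(\Gamma_SG,\Gamma_SG')=\holim\RHom(G,\cH^0(K^S_m\otimes G'))$ has no
negative cohomology. For the last vanishing, let $G^{\ge-m}$ be the stupid
truncations of a locally free resolution of $G$, so that
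\begin{equation}\label{sequence}
\Gamma_SG=\colim_m C_m,\qquad
C_m=(K^S_m)^\vee\otimes G^{\ge-m}\in\Perf_S(\X).
\end{equation}
The tower $\Hom(C_m[1],\Gamma_SG')=\Hom(G^{\ge-m}[1],K^S_m\otimes G')$ is
pro-zero, because for $m'\gg m$ the morphism
$K^S_{m'}\otimes G'\to K^S_m\otimes G'$ factors through a sheaf. Its double
dual is pro-zero as well. Hence any morphism
$\Gamma_SG[1]\to\widehat{\Gamma_SG'}$ vanishes on all $C_m[1]$. It is thus a
phantom, and so it is zero.
\end{proof}

For schemes the next lemma is in \cite[Section 2]{O2}.

\begin{lemma}\label{sing}
If $S$ contains the singular locus of $\X_0$, then
$D^b_S(\X_0)/\Perf_S(\X_0)\to D_{sg}(\X_0)$ induces an equivalence of split
completions.
\end{lemma}

\begin{proof}
By (C), a morphism from a perfect complex to an object of $D^b_S(\X_0)$
factors through $\Perf_S(\X_0)$. Hence the functor is fully faithful. Let
$E\in D^b(\X_0)$, and let $s$ be one of the sections defining $S$. Choose a
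triangle $C\to E\to G[n]$ with $C$ perfect, $G$ a coherent sheaf and $n$
large. On the open set $s\ne0$ the complex $E$ is perfect, so the second
arrow vanishes there and is killed by some $s^m$. Then
$s^m:E\otimes L^{-m}\to E$ factors through $C$, and in $D_{sg}(\X_0)$ the
object $E$ is a summand of the cone of $s^m$. Repeating this for each
section, we exhibit $E$ as a summand of an object supported on $S$.
\end{proof}

\subsection{Main argument}

We first put (1) in a form which is invariant under transposition.

\begin{lemma}\label{phantom}
Assume {\rm(1)}. For every $M\in D_S(\X)$ the compositions
\begin{equation}\label{two}
\begin{gathered}
\Phi(M\otimes I)\to\Phi(M)\to\Phi(M)\otimes\cO_{\Y_0},\\
\Phi(M)\otimes J\to\Phi(M)\to\Phi(M\otimes\cO_{\X_0})
\end{gathered}
\end{equation}
are phantoms. The same holds for $\Phi^t$, with $\X_0$ and $\Y_0$
interchanged.
\end{lemma}

\begin{proof}
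Let $\phi:C\to C'$ be a morphism in $\Perf_S(\X)$. By adjunction,
$j^*\phi=0$ if and only if $\Hom(\phi,E)=0$ for all $E$ coming from $\X_0$;
for the ``if'' part take $E=j_*j^*C'$. So (1) implies
\begin{equation}\label{ideal}
j^*\phi=0\iff i^*\Phi(\phi)=0 .
\end{equation}
Pullback commutes with duality of perfect complexes, so by Lemma
\ref{kernel}(i) the analogue of \eqref{ideal} holds for $\Phi^t$. It clearly
holds for the inverses of both functors. It is therefore enough to deduce
from \eqref{ideal} that the first composition in \eqref{two} is a phantom.

A morphism $C\to M\otimes I$ with $C\in\Perf_S(\X)$ factors through
$C'\otimes I$, for some $C'\to M$ with $C'\in\Perf_S(\X)$. The composition
$\phi:C\to C'\otimes I\to C'$ becomes zero in $j_*j^*C'$, so $j^*\phi=0$.
Then $i^*\Phi(\phi)=0$, and therefore $\Phi(C)\to\Phi(C')\to i_*i^*\Phi(M)$
vanishes.
\end{proof}

\begin{proposition}\label{count}
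Assume {\rm(1)}. If $C\in\Perf_S(\X)$ has support proper over $k$, and $A$ is
a vector bundle on $\Y$, then for all $n$
$$
\dim H^n(\Phi(C\otimes I)\otimes A)=\dim H^n(\Phi(C)\otimes J\otimes A).
$$
\end{proposition}

\begin{proof}
Consider the following objects of $D_S(\X)$:
$$
E=\Phi^t(\Gamma_TA),\qquad P=E\otimes\cO_{\X_0},\qquad
Q=\Phi^t(\Gamma_TA\otimes\cO_{\Y_0}).
$$
There are natural morphisms $E\to P$ and $E\to Q$. For $M\in D_S(\X)$ the
projection formula gives $H^n(M\otimes E)=H^n(\Phi(M)\otimes A)$ and,
compatibly,
\begin{equation}\label{pairing}
\begin{aligned}
H^n(M\otimes P)&=H^n(\Phi(M\otimes\cO_{\X_0})\otimes A),\\
H^n(M\otimes Q)&=H^n(\Phi(M)\otimes\cO_{\Y_0}\otimes A).
\end{aligned}
\end{equation}
By the long exact sequences, it suffices to find an isomorphism
$C\otimes P\to C\otimes Q$ compatible with the morphisms from $C\otimes E$.

\medskip
\noindent
\textit{Step 1: a splitting, obtained from $\Phi^t$.}
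Choose hulls $\widehat P$ and $\widehat Q$. By Lemma \ref{phantom} for
$\Phi^t$, the morphism $E\to\widehat P$ factors through $Q$, and
$E\to\widehat Q$ factors through $P$, hence through $\widehat P$. We obtain
$$
Q\xrightarrow{\ a\ }\widehat P\xrightarrow{\ b\ }\widehat Q,
$$
compatible with the morphisms from $E$. The difference between $ba$ and the
hull $Q\to\widehat Q$ vanishes on $E$, so it factors through
$\Phi^t(\Gamma_T(A\otimes J))[1]$. It is zero by Lemma \ref{hull}, applied on
$\Y$ to the sheaves $A\otimes J$ and $A\otimes\cO_{\Y_0}$.

Let $C'\in\Perf_S(\X)$ have proper support. By Lemma \ref{kernel}(ii), the
complexes $C'\otimes P$ and $C'\otimes Q$ lie in $D^-(\X)$. They have proper
support, so their twists by vector bundles have finite dimensional cohomology
groups. By (B) and the definition of a hull,
\begin{equation}\label{nohat}
C'\otimes P\simeq C'\otimes\widehat P,\qquad
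C'\otimes Q\simeq C'\otimes\widehat Q .
\end{equation}
Now fix a closed point $x\in S$, a vector bundle $B$ on $\X$ and an integer
$n$. Put
$$
M=\Gamma_xB,\qquad U=H^n(M\otimes P),\qquad V=H^n(M\otimes Q).
$$
The local ring $(R,\mathfrak m)$ of the coarse space of $\X$ at $x$ acts
naturally on all complexes supported at $x$. Below, $R$ always acts through
its action on $M$. Since $M=\colim (K^x_m)^\vee\otimes B$, the isomorphisms
\eqref{nohat} hold with $M$ in place of $C'$. So $b$ induces a surjection
$b_*:U\to V$ which is split $R$-linearly by $a$:
\begin{equation}\label{split}
U\simeq V\oplus\ker b_* .
\end{equation}

\medskip
\noindent
\textit{Step 2: finiteness.}
Let $G\in D^-(\X)$ and $G'\in D^-(\Y)$, and put
$h^p=H^p(\Phi(\cdot\otimes G)\otimes G')$. We claim that all $h^p(M)$ are
Artinian $R$-modules. Near $x$, the complex $K^x$ is the Koszul complex of
elements $t_1,\dots,t_r\in\mathfrak m$. Let $M_l$ be the tensor product of
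$M$ with the Koszul complex of $t_1,\dots,t_l$. Every element of $h^p(M_l)$
is killed by a power of $\mathfrak m$. For $M_r=K^x\otimes B$ these modules
are finite dimensional, by Lemma \ref{kernel}(ii). The kernel of $t_l$ on
$h^p(M_{l-1})$ is a quotient of $h^{p-1}(M_l)$. So if the latter module is
Artinian, then $h^p(M_{l-1})$ has socle of finite length. Being
$\mathfrak m$-power torsion, it is Artinian too. Descending induction on $l$
proves the claim. In particular $U$ and $V$ are Artinian.

\medskip
\noindent
\textit{Step 3: a subquotient, obtained from $\Phi$.}
For our $M$ the two phantoms \eqref{two} are zero. Indeed, as in
\eqref{sequence}, each source is a sequential colimit of objects
$C_m\in\Perf_T(\Y)$. By Step 2, the morphisms from $C_m[1]$ to the target
form a tower of Artinian $R$-modules. Such a tower satisfies the
Mittag-Leffler condition, so the $\varprojlim^1$ term of the Milnor sequence
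vanishes. We obtain morphisms
$$
\Phi(M\otimes\cO_{\X_0})\xrightarrow{\ \alpha\ }\Phi(M)\otimes\cO_{\Y_0}
\xrightarrow{\ \beta\ }\Phi(M\otimes\cO_{\X_0})
$$
compatible with the morphisms from $\Phi(M)$. They need not commute with $R$.
The morphisms from $\Phi(M)$ do, however. So for $\rho\in R$ the difference
$\beta\rho\alpha-\rho$ vanishes on $\Phi(M)$ and factors through
$\Phi(M\otimes I)[1]$. By Lemma \ref{hull} for the closed subset $\{x\}$, we
have $\Hom(M\otimes I[1],M\otimes\cO_{\X_0})=0$. Therefore
$$
\beta\rho\alpha=\rho\qquad\text{for all }\rho\in R .
$$
By \eqref{pairing} we get $k$-linear maps $\alpha:U\to V$ and $\beta:V\to U$
such that $\beta(\sum\rho_l\,\alpha(u_l))=\sum\rho_lu_l$ for all
$\rho_l\in R$ and $u_l\in U$. Thus the restriction of $\beta$ to the
submodule $R\,\alpha(U)\subset V$ is an $R$-linear surjection onto $U$.

\medskip
\noindent
\textit{Step 4: conclusion.}
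Suppose that $\ker b_*\neq0$. By Step 3 and \eqref{split}, some proper
submodule $V_1\subset V$ admits a surjection $V_1\to V$. Since $V$ is
Artinian, we may take $V_1$ minimal. The preimage of $V_1\subset V$ under
this surjection is a strictly smaller submodule which surjects onto $V_1$,
hence onto $V$. This is a contradiction. (The argument is an Artinian
analogue of Orzech's theorem \cite{Orz}.)

So $b_*$ is bijective for all $x$, $B$ and $n$. By (B), the cone $Z$ of $b$
satisfies $\Gamma_xZ=0$, and hence $K^x\otimes Z=0$, for every closed point
$x\in S$. By \eqref{nohat} the complex $C\otimes Z$ lies in $D^-_S(\X)$, so
it is zero by Nakayama's lemma. Thus $b$ induces the required isomorphism
$C\otimes P\to C\otimes Q$.
\end{proof}

\begin{lemma}\label{theta}
If the morphism $\theta$ in \eqref{diagram} vanishes, and so does its
analogue for $\Phi^{-1}$, then {\rm(2)} holds.
\end{lemma}

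\begin{proof}
The first vanishing gives a morphism $\R'\to\R$ compatible with the units.
The second gives, after conjugation by $\Phi$, such a morphism $\R\to\R'$.
Both compositions are identities, by the injectivity in Lemma \ref{algebra}
for $\Y_0$ and for $\X_0$.
\end{proof}

\noindent
\textit{Proof of Theorem \ref{main}.}
The implication $(3)\Rightarrow(1)$ is immediate.

\medskip
$(1)\Rightarrow(2)$. We first show that $\sI$ is connective. Let
$\G\in D(\Y\times\X)$ be the kernel of $\Phi^{-1}$. Then $\sI_{(1)}$ is the
image of $\G\otimes(K^T\boxtimes I)$ under the equivalence
$$
\mathrm{Id}\boxtimes\Phi:D_{\Y\times S}(\Y\times\X)\to
D_{\Y\times T}(\Y\times\Y).
$$
So $\sI_{(1)}\in D^-(\Y\times\Y)$ by parts (ii) and (iii) of Lemma
\ref{kernel}. Let $y\in T$ be a closed point and $A$, $A'$ vector bundles on
$\Y$. The complex $C=\Phi^{-1}(K^y\otimes A')$ has proper support by Lemma
\ref{kernel}(ii). Proposition \ref{count} gives
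$$
\dim H^n(\Phi_\sI(K^y\otimes A')\otimes A)
=\dim H^n(K^y\otimes A'\otimes J\otimes A).
$$
The right side vanishes for $n>0$, because sheaves supported at a point have
no higher cohomology. By (B), $\sI\otimes\pi_1^*K^y\in D^{\le0}$, and hence
$\sI_{(1)}\otimes\pi_1^*K^y\in D^{\le0}$. This holds for all $y$, so
Nakayama's lemma gives $\sI_{(1)}\in D^{\le0}$.

By Lemma \ref{phantom}, the value of $\theta$ on $K^T_m\otimes A$ is a
phantom, so it is zero on $\cH^0$. By (B), $\theta$ induces the zero map
$\cH^0(\sI_{(m)})\to\cH^0(\R_{(m)})$ for each $m$. Hence $\theta=0$ by Lemma
\ref{maps}. Condition (1) also holds for $\Phi^{-1}$, so Lemma \ref{theta}
applies.

\medskip
$(2)\Rightarrow(3)$. The functors $i_*:D_T(\Y_0)\to D_T(\Y)$ and
$\Phi j_*:D_S(\X_0)\to D_T(\Y)$ are $k$-linear and conservative, preserve
colimits, and have left adjoints $i^*$ and $j^*\Phi^{-1}$. By the Barr-Beck
theorem \cite[Theorem 4.7.3.5]{Lu}, they identify their sources with the
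categories of modules in $D_T(\Y)$ over the algebras $\R$ and $\R'$. These
algebras are isomorphic by (2) and Lemma \ref{algebra}. So there is a
$k$-linear equivalence of $\infty$-categories
$\Phi_0:D_S(\X_0)\to D_T(\Y_0)$ with $i_*\Phi_0\simeq\Phi j_*$. It has a
kernel $\F_0$, and in terms of kernels the last isomorphism reads
$(1\times i)_*\F_0\simeq(j\times1)^*\F$. By Lemma \ref{kernel}, $\Phi_0$
identifies the bounded coherent complexes, and also the perfect complexes.
This proves (3) and (a), and (b) follows from Lemma \ref{sing}.

\medskip
For uniqueness, let $\F_0'$ have the same property as $\F_0$. Let $\G$ and
$\one_0$ be the kernels of $\Phi_{\F'_0}\Phi_0^{-1}$ and of the identity of
$D_T(\Y_0)$. Then $(i\times i)_*\G\simeq\R=(i\times i)_*\one_0$, so $\G$ is
connective. Lemma \ref{maps}, applied to $\Y_0\subset\Y_0$ and to
$\Y_0\subset\Y$, shows that this isomorphism is the direct image of a
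morphism $\G\to\one_0$. That morphism is invertible, so $\F_0'\simeq\F_0$.
\qed

\subsection{Applications to Landau-Ginzburg models}

For fibers of functions, condition (1) takes a concrete form. We say that a
function $f$ \textit{kills} $E$ if $f\cdot\mathrm{id}_E=0$ in the derived
category.

\begin{corollary}\label{LG}
Let $\X_0$ and $\Y_0$ be the zero fibers of flat morphisms $f:\X\to\A^r$ and
$g:\Y\to\A^s$. A Fourier-Mukai equivalence $\Phi:D^b_S(\X)\to D^b_T(\Y)$
satisfies the conditions of Theorem \ref{main} if and only if it identifies
the objects killed by $f_1,\dots,f_r$ with those killed by $g_1,\dots,g_s$.
\end{corollary}

\begin{proof}
Objects coming from $\X_0$ are killed by all $f_a$. Conversely, suppose that
all $f_a$ kill $E\in D^b_S(\X)$. The cone of $f_1$ on $E$ is $E\oplus E[1]$,
which is again killed by all $f_a$. Continuing, and using the Koszul
resolution of $\cO_{\X_0}$, we find that $j_*j^*E$ is a finite sum of shifts
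of $E$, one of which is $E$. So $j^*E$ is bounded, and $E$ comes from $\X_0$.
The same applies on $\Y$.
\end{proof}

For two Landau-Ginzburg models one may take for $S$ and $T$ the critical loci
over $0$. By part (b) of Theorem \ref{main}, the split completed categories
of branes then agree as soon as the complexes supported on the critical loci
can be matched as in the corollary.

\begin{remark}
In the setting of \cite{BP} one has $S=\X$, $T=\Y$, $r=s=1$, and $\F$ is the
direct image of a complex $\widetilde\F$ on $\X\times_{\A^1}\Y$. Then $f-g$
kills $\F$, so $\Phi(f\cdot\mathrm{id}_E)=g\cdot\mathrm{id}_{\Phi(E)}$ and
Corollary \ref{LG} applies. Since $f$ is not a zero divisor on the fiber
product, base change shows that the pullback of $\widetilde\F$ to
$\X_0\times\Y_0$ has the property which characterizes $\F_0$. This recovers
\cite[Theorem 1.1]{BP}, including the description of the kernel.
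\end{remark}

\section{Applications to reduced fibers}

\subsection{Substacks with trivial normal cone}

In this subsection $S$ and $T$ are the underlying sets of $\X_0$ and $\Y_0$,
and $\Phi:D^b_S(\X)\to D^b_T(\Y)$ is any Fourier-Mukai equivalence. We keep
the notation of \eqref{diagram}.

\begin{lemma}\label{top}
Assume that $\X_0$ has trivial normal cone. Let $G\in D^b_T(\Y)$ be nonzero,
and let $d$ be the highest degree in which $\Phi_{\R'}(G)$ has cohomology.
Then $\Phi_\sI(G)\in D^{\le d}$, and $\cH^d(G)\to\cH^d(\Phi_{\R'}(G))$ is
surjective.
\end{lemma}

\begin{proof}
Put $E=\Phi^{-1}(G)$. The complex $\Phi_{\R'}(G)=\Phi(E\otimes\cO_{\X_0})$ is
nonzero by Nakayama's lemma and bounded above by Lemma \ref{kernel}(iii), so
$d$ is defined. Since $I/I^n$ is an iterated extension of copies of
$\cO_{\X_0}$, we have $\Phi(E\otimes I/I^n)\in D^{\le d}$ for all $n$.

The cohomology sheaves of $E$ are killed by a power of $I$. The Artin-Rees
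lemma, applied to the cocycles of a locally free resolution of $E$, then
shows that each tower $\{\cH^q(E\otimes I^n)\}_n$ is pro-zero. The complexes
$E\otimes I^n$ are uniformly bounded above. Hence for any $l$, and $n$ large
enough, $E\otimes I^n\to E\otimes I$ factors through
$\tau_{\le-l}(E\otimes I)$. Fix $p>d$. For large $l$, Lemma \ref{kernel}(iii)
shows that this morphism is killed by $\cH^p\Phi$. Thus
$\cH^p\Phi(E\otimes I)$ embeds in $\cH^p\Phi(E\otimes I/I^n)=0$. This proves
the first claim, and the second follows from the triangle in \eqref{diagram}.
\end{proof}

\noindent
\textit{Proof of Theorem \ref{reduced}.}
We may assume that $\Y_0$ is not empty. Apply Lemma \ref{top} to
$G=K^T\otimes A$. The surjectivity forces $d\le0$, so
$\Phi_\sI(K^T\otimes A)\in D^{\le0}$ for all $A$. By (B), $\sI$ is
connective.

Next apply the lemma to a simple coherent sheaf $G$ supported on $T$. Then
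$d=0$, and $G\to\cH^0(\Phi_{\R'}(G))$ is a surjection onto a nonzero sheaf,
hence an isomorphism. So $\cH^0(\Phi_\sI(G))\to G$ is zero.

Since $\Y_0$ is reduced, the sections defining $T$ vanish on it. The value of
$\theta$ on $K^T_m\otimes A$ therefore induces a map
$$
\vartheta:\cH^0(\Phi_\sI(K^T_m\otimes A))\to A|_{\Y_0}.
$$
For any map from $A|_{\Y_0}$ to a simple sheaf $G$, the composition with
$\vartheta$ factors through $\cH^0(\Phi_\sI(G))\to G$ by naturality, so it is
zero. In characteristic zero, the restriction of $A$ to the residual gerbe of
a closed point is semisimple. Hence the image of $\vartheta$ vanishes in the
fiber of $A$ at every closed point of $\Y_0$. As $\Y_0$ is reduced,
$\vartheta=0$. By (B) and Lemma \ref{maps}, $\theta=0$. The same argument
applies to $\Phi^{-1}$, and Lemma \ref{theta} proves the first statement.

For the second statement, note that by the Artin-Rees lemma $D^b_S(\X)$ is
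the bounded derived category of the abelian category of coherent sheaves
supported on $S$, cf. \cite[Section 2]{O2}. The bounded derived category of
any $k$-linear abelian category has a unique dg enhancement up to
quasi-equivalence \cite[Theorem A]{CNS}. So if $D^b_S(\X)$ and $D^b_T(\Y)$
are equivalent, their standard enhancements are quasi-equivalent. A
quasi-equivalence preserves perfect complexes, by the criterion in the proof
of Lemma \ref{kernel}. Passing to ind-completions of the perfect complexes,
we get a $k$-linear equivalence of $\infty$-categories $D_S(\X)\to D_T(\Y)$.
By (C) and Lemma \ref{kernel} it gives a Fourier-Mukai equivalence, to which
the first statement and Theorem \ref{main}(a) apply.
\qed

\subsection{Examples}

We take $k=\mathbb C$. Reducedness cannot be dropped from Theorem
\ref{reduced}: the identity functor of $\A^1$ matches the complexes supported
on a point with those supported on a double point. The next two examples
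concern the normal cone.

\begin{example}
Let $\X=[\A^2/\pm1]$, let $\Y$ be the minimal resolution of its coarse space,
and let $\Phi$ be the McKay equivalence \cite{BKR}, which is linear over the
ring of invariants. Let $\X_0$ and $\Y_0$ be the \textit{reduced} zero loci
of the invariant function $x^2$. Then $\Phi$ identifies $D^b_{\X_0}(\X)$ with
$D^b_{\Y_0}(\Y)$, since these consist of the objects killed by a power of
$x^2$. The stack $\X_0=[\A^1/\pm1]$ is smooth. On the chart of $\Y$ with
coordinates $v=y^2$ and $w=x/y$ we have $x^2=vw^2$, so $\Y_0$ has a node.
Thus $D_{sg}(\X_0)=0$ while $D_{sg}(\Y_0)\ne0$. In particular, condition (1)
of Theorem \ref{main} cannot be replaced by the matching of supports, even
for reduced divisors in smooth stacks.
\end{example}

\begin{example}
Let $\X=\Y$ be the total space of the canonical bundle $\omega$ of an
Enriques surface $Z$, and let $\X_0=\Y_0=Z$ be the zero section. It is
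smooth, and its normal bundle has order two. The sheaf $\cO_Z$ is spherical.
Let $\Phi$ be the twist along it \cite{ST}, so that $\Phi(\cO_Z)=\cO_Z[-2]$.
Then $\Phi(\cO_Z)\otimes\cO_Z$ has cohomology only in degrees $1$ and $2$. On
the other hand $\cO_Z\otimes\cO_Z=\cO_Z\oplus\omega[1]$, and $\Phi(\omega)$
is the cone of a morphism $\cO_Z[-1]\oplus\cO_Z[-2]\to\omega$. So
$\Phi(\cO_Z\otimes\cO_Z)$ has cohomology in degree $-1$, and (2) fails. Thus
the first statement of Theorem \ref{reduced} does not extend to torsion
normal bundles.
\end{example}

\begin{remark}
Two further features of Theorem \ref{main} are also necessary. First, the
split completions cannot be omitted in (b). A nodal plane cubic and a pair of
crossing lines have isomorphic formal neighborhoods of the singular point in
the plane, but only the second has a split complete singular category
\cite{O2}. Second, $(1)\Rightarrow(2)$ fails for fully faithful functors. Let
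$\X=\X_0$ be a point, let $\Y_0$ be a $(-1)$-curve on a smooth projective
surface $\Y$, and take $\F=\cO_{\Y_0}$. Then $\Phi_\F$ is fully faithful and
satisfies (1), but $\cO_{\Y_0}\not\simeq\cO_{\Y_0}\otimes\cO_{\Y_0}$.
\end{remark}

\end{document}
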